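\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{letteredthm}{Theorem}
\renewcommand{\theletteredthm}{\Alph{letteredthm}}
\newtheorem{letteredcor}[letteredthm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\def\cA{{\mathcal A}}
\def\cS{{\mathcal S}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\area{{\mathrm{Area}}}
\def\re{{\mathrm{Re}}}
\def\im{{\mathrm{Im}}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Square pegs that shrink out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Square Peg Problem has a negative answer in space: there is a Jordan curve in $\bR^3$, formed by two graphs of arbitrarily small Lipschitz constant, which inscribes no quadrilateral with equal sides and equal diagonals. This disproves a conjecture of Cantarella, Denne, and McCleary. In the plane, we construct a Jordan curve, smooth except at one point, such that the squares carrying the Jordan Floer spectral invariants of its smoothings always shrink to that point. Thus spectral invariants do not prevent shrink-out for general Jordan curves.
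\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

Four distinct points $v_1,v_2,v_3,v_4 \in \bR^n$ form a \emph{square-like quadrilateral} if
\[ |v_1-v_2| = |v_2-v_3| = |v_3-v_4| = |v_4-v_1| \quad \text{and} \quad |v_1-v_3| = |v_2-v_4|. \]
A curve \emph{inscribes} the quadrilateral if it passes through these points, in any order. When $n=2$ such a quadrilateral is a square, and Toeplitz's Square Peg Problem asks whether every Jordan curve inscribes one \cite{toeplitz,matschke}. For every $n$, Stromquist showed that $C^1$ Jordan curves in $\bR^n$ inscribe square-like quadrilaterals \cite{stromquist}. Cantarella, Denne, and McCleary proved the same for curves of finite total curvature without cusps, and conjectured that no regularity is needed \cite[Conjecture 1]{cdm}.

In the plane one can go much further. If two continuous functions $f,g$ on $[-1,1]$ agree precisely at the endpoints, write $\gamma(f,g)$ for the Jordan curve made up of their graphs. Tao proved the following with the constant $1$, and Greene and Lobb enlarged the constant.

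\begin{thm*}[Tao \cite{tao}, Greene--Lobb \cite{GLgraphs}]
If $f$ and $g$ are real-valued with Lipschitz constant less than $1+\sqrt2$, then $\gamma(f,g) \subset \bR^2$ inscribes a square.
\end{thm*}

\noindent
Asano and Ike have since treated all rectifiable plane curves \cite{AI}, and their criterion covers many non-rectifiable ones too \cite{AI2,lipan}. Our first result says that even Tao's theorem fails if the graphs may leave the plane by an arbitrarily small amount.

\begin{letteredthm}
\label{thm:space}
For every $\epsilon > 0$ there are $\epsilon$-Lipschitz functions $f,g \colon [-1,1] \to \bC$ which vanish at $\pm1$, are smooth on $(-1,1)$, and satisfy $|\im(f-g)| < \epsilon\, \re(f-g)$ there, such that the Jordan curve $\gamma(f,g) \subset \bR \times \bC = \bR^3$ inscribes no square-like quadrilateral.
\end{letteredthm}

\begin{letteredcor}
The conjecture of Cantarella, Denne, and McCleary is false for every $n \geq 3$, even for rectifiable curves. \qed
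\end{letteredcor}

The cause is \emph{shrink-out}: quadrilaterals inscribed in smooth approximations to a curve may degenerate in the limit. The recent planar results control shrink-out by symplectic means. Greene and Lobb's Jordan Floer homology \cite{GLfloer,GLgraphs} assigns to a smooth Jordan curve $\gamma \subset \bC$ two \emph{spectral invariants} $\ell_1(\gamma),\ell_2(\gamma)$, each of which is the action of an inscribed square. (They are defined for rectangles of every shape; we use only squares.) We need the following facts about them.

\begin{thm}[{Greene--Lobb \cite[Theorem 1.1]{GLgraphs}}]
\label{thm:properties}
For $i=1,2$ and smooth Jordan curves in $\bC$, the following hold.
\begin{enumerate}
\item \emph{Spectrality.} $\ell_i(\gamma)$ is the Floer action of a square inscribed in $\gamma$.
\item \emph{Continuity.} $\ell_i$ is continuous along smooth families of curves.
\item \emph{Hofer bound.} If $\gamma$ and $\gamma'$ enclose the same area, then $|\ell_i(\gamma)-\ell_i(\gamma')|$ is at most four times their Hofer distance.
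\item \emph{Area bound and duality.} $\ell_i(\gamma) \geq 0$ and $\ell_1(\gamma)+\ell_2(\gamma) = \area(\gamma)$.
\end{enumerate}
\end{thm}

We write $\ell = \min(\ell_1,\ell_2)$. On curves of bounded length, a small square has action close to a multiple of the enclosed area. So if $\ell$ stays away from $0$ along such a sequence of curves, the squares carrying the spectral invariants cannot shrink out \cite[Lemma 5.1]{GLfloer}. This principle underlies \cite{GLfloer,GLgraphs} and, in sheaf-theoretic form, \cite{AI}. Moreover, for an arbitrary Jordan curve, spectral invariants detect inscribed rectangles for a set of shapes of positive measure \cite{GLmeasure}. If the principle held with no hypothesis on the limit curve, then a lower bound on $\ell$ would be all that is needed to solve the Square Peg Problem. Our second result shows that a single singular point can defeat it.

Suppose that $\gamma$ is smooth except at $p$. A \emph{smoothing of radius $r$} is a smooth Jordan curve which encloses the same area as $\gamma$ and is obtained by replacing an arc about $p$ with another arc, both lying within distance $r$ of $p$.

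\begin{letteredthm}
\label{thm:plane}
There exist a Jordan curve $\gamma \subset \bC$, smooth except at one point $p$, and a number $0 < L < \area(\gamma)/2$ with the following properties. The curve has smoothings of arbitrarily small radius, and for every sequence of smoothings $\gamma'_n$ with radii tending to $0$,
\begin{enumerate}
\item $\ell(\gamma'_n) \to L$, and
\item every sequence of squares $R_n \subset \gamma'_n$ of Floer action $\ell_1(\gamma'_n)$ or $\ell_2(\gamma'_n)$ converges to the point $p$.
\end{enumerate}
No square inscribed in $\gamma$ has action $\pm L$ modulo $\area(\gamma)$.
\end{letteredthm}

So $\gamma$ has a well-defined, non-trivial spectral invariant which no square realizes. The proof uses no Floer theory beyond Theorem \ref{thm:properties}, and therefore applies to any invariant with those properties. We stress that we do not settle Toeplitz's problem. The construction may create squares with other actions, and we have no way to remove them.

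The proof of Theorem \ref{thm:plane} rests on a flexibility property. Roughly, we call $(\gamma,Q)$ \emph{pinned} if $Q$ is the only inscribed square of action $\pm\ell(\gamma)$ and is transverse. A \emph{move} supported in given open sets replaces one pinned pair by another by deforming the curve inside those sets. The precise definitions, along with the meaning of `small' below, are in Sections \ref{sec:action} and \ref{sec:moving}.

\begin{prop}
\label{prop:drive}
Let $(\gamma,Q)$ be pinned, with $Q = (z_1,z_2,z_3,z_4)$. Let $\sigma$ be a small arc of $\gamma$ starting at $z_j$, and for $k \neq j$ let $U_k$ be a small convex open neighborhood of $z_k$. Suppose that every point of $\sigma$ is the $j$th vertex of a square whose $k$th vertex lies in $U_k$ for all $k \neq j$.

Then there is a move, supported in the sets $U_k$ and changing $\ell$ as little as we wish, which carries the $j$th vertex to the far end of $\sigma$.
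\end{prop}

\noindent
The squares in the hypothesis need not be inscribed in anything. Starting from a thin wedge, we apply Proposition \ref{prop:drive} infinitely often to walk all four vertices to the tip.

Theorem \ref{thm:plane} is reminiscent of the $C^0$ counterexample to the Arnold conjecture of Buhovsky, Humili\`ere, and Seyfaddini \cite{BHS}, in which fixed points of different actions are merged. Their flexibility comes from dimension at least four, whereas we may only deform a plane curve. We borrow two ideas from Tao \cite{tao}: following the fourth vertex of a square with three vertices on the curve, and the conservation of action along a family of squares.

\subsection*{Plan of the paper.}
Section \ref{sec:space} proves Theorem \ref{thm:space} and is independent of the rest. Section \ref{sec:action} extends $\ell$ to curves with one singular point and describes the wedge. Section \ref{sec:moving} proves Proposition \ref{prop:drive}, and Section \ref{sec:beads} deduces Theorem \ref{thm:plane}.

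\section{Two graphs in space.}
\label{sec:space}

We first determine how a square-like quadrilateral can sit on two nearly coplanar graphs. We then find a periodic pair of graphs carrying none, and taper it to a closed curve. Throughout this section $0 < \epsilon \leq 1/100$.

\subsection{The shape of an inscription.}
Call two complex-valued functions $f,g$ on an interval an \emph{$\epsilon$-pair} if both are $\epsilon$-Lipschitz and $|\im(f-g)| \leq \epsilon\,\re(f-g)$. Write $\Gamma(f),\Gamma(g) \subset \bR \times \bC$ for their graphs, and $x_k$ for the first coordinate of $v_k$.

\begin{lem}
\label{lem:shape}
Suppose that a square-like quadrilateral of side $s$ lies on the graphs of an $\epsilon$-pair. Then it can be labelled so that $v_1,v_2 \in \Gamma(f)$, $v_3,v_4 \in \Gamma(g)$, $x_1 < x_2$, and $x_4 < x_3$. Furthermore,
\begin{enumerate}
\item $\big|\, s - |f(x_1)-g(x_1)| \,\big| \leq 2\epsilon s$;
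\item the segment joining the midpoints of $v_1v_2$ and $v_3v_4$ is perpendicular to $v_3v_4$; and
\item $v_1$ and $v_2$ are equidistant from the line $v_3v_4$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $U = v_2-v_1$, $V = v_3-v_4$, and $M = (v_1+v_2-v_3-v_4)/2$. The sides $v_1-v_4$ and $v_2-v_3$ equal $M \mp (U-V)/2$, and the diagonals $v_1-v_3$ and $v_2-v_4$ equal $M \mp (U+V)/2$. The equalities of lengths therefore say that $M$, $U-V$, and $U+V$ are mutually perpendicular. This gives (2). The triangles $v_1v_3v_4$ and $v_2v_4v_3$ are congruent, which gives (3).

Since $|M| \leq s$ and $|U+V| \leq 2s$, the diagonals have length at most $\sqrt2 s$. So no three vertices form an obtuse triangle, and hence no three lie on one graph. The diagonals are perpendicular, because $v_2$ and $v_4$ are each equidistant from $v_1$ and $v_3$. Two chords of $\epsilon$-Lipschitz graphs are never perpendicular. So we may label the vertices with $v_1,v_2 \in \Gamma(f)$, $v_3,v_4 \in \Gamma(g)$, and $x_1<x_2$.

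Suppose that a non-zero vector $D = (x-x',f(x)-g(x'))$ is perpendicular to some $(1,\eta)$ with $|\eta| \leq \epsilon$. Then $|x-x'| \leq \epsilon|D|$, and so
\begin{equation}
\label{e:rung}
|D - (0,f(x)-g(x))| \leq 2\epsilon |D|.
\end{equation}
In particular $D$ makes an angle less than $4\epsilon$ with $(0,1)$. If $x_3<x_4$, then $U-V$ is a non-zero multiple of such a vector $(1,\eta)$, and both diagonals are perpendicular to it. They would then be nearly parallel, a contradiction. So $x_4<x_3$. Now $U+V$ is such a multiple, and \eqref{e:rung} for $D = v_1-v_4$ gives (1).
\end{proof}

\subsection{A periodic example.}

\begin{prop}
\label{prop:periodic}
There is a smooth $\epsilon$-pair on $\bR$, of period $24$ and with disjoint graphs, whose graphs inscribe no square-like quadrilateral.
\end{prop}

\noindent
We perturb a twisted ribbon with one straight edge in such a way that $v_2$ is always farther from the line $v_3v_4$ than $v_1$ is.

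\begin{proof}
Put $\omega = \epsilon/20$. For $0.4 \leq a \leq 0.6$, let $c = (a^2+\sin^2\omega a)^{1/2}$ and
\[ \kappa(a) = \frac{c^2-a^2}{2c}\left( \frac{\sin\omega(c-a)}{c-a} - \frac{\sin\omega(c+a)}{c+a} \right). \]
This is positive, since $c>a$ and $(\sin t)/t$ decreases on $(0,\pi)$. Let $\kappa_0>0$ be its minimum. Choose smooth real functions $\phi,\chi,\rho$ of period $24$ such that
\begin{itemize}
\item $\phi(x) = \omega x$ on $[-6,6]$, and $|\phi| \leq 7\omega$ and $|\phi'| \leq 2\omega$ everywhere;
\item $\chi \geq 0$, with $\chi = 1$ on $[-3,3]$ and $\chi = 0$ on $[4,20]$; and
\item $|\rho| < \kappa_0$, and $\rho$ is strictly increasing on $[1,23]$.
\end{itemize}
For small $\delta \geq 0$, the functions
\[ f_\delta = (1+\delta\rho)e^{i\phi}, \qquad g_\delta = i\delta\chi e^{i\phi} \]
form an $\epsilon$-pair with disjoint graphs.

Suppose that they inscribe a square-like quadrilateral for a sequence of positive $\delta \to 0$, labelled as in Lemma \ref{lem:shape}. By periodicity and part (1) of that lemma, we may assume that the quadrilaterals converge to one on the graphs of $f_0$ and $g_0=0$. By part (2), the limit satisfies
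\[ x_1 = x-a, \quad x_2 = x+a, \quad x_4 = x-c, \quad x_3 = x+c \]
for some $a,c>0$ and some $x$, which we may take in $[-2,22]$. Its side is $2c$, and $4c^2 = 4a^2+|f_0(x_2)-f_0(x_1)|^2$. Together with part (1), this gives $0.4 \leq a \leq c \leq 0.6$.

Before passing to the limit, the line $v_3v_4$ is the graph of $\delta\Lambda$, where $\Lambda$ is the affine function agreeing with $i\chi e^{i\phi}$ at $x_3$ and $x_4$. For $k=1,2$, its distance from $v_k$ is
\[ |f_\delta(x_k)-\delta\Lambda(x_k)| + O(\delta^2) = 1 + \delta\big(\rho(x_k) - \langle \Lambda(x_k),e^{i\phi(x_k)}\rangle\big) + O(\delta^2). \]
By part (3) the two distances agree. Dividing their difference by $\delta$, we find in the limit that
\begin{equation}
\label{e:balance}
\rho(x+a)-\rho(x-a)+E = 0, \quad \text{where} \quad E = \langle \Lambda(x_1),e^{i\phi(x_1)}\rangle - \langle \Lambda(x_2),e^{i\phi(x_2)}\rangle.
\end{equation}

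Write $\chi_\pm = \chi(x \pm c)$. We claim that $E = \kappa(a)(\chi_+ + \chi_-)$. This is clear if $\chi_+ = \chi_- = 0$. Otherwise $\phi$ is affine of slope $\omega$ on $[x-c,x+c]$, so that $c^2 = a^2+\sin^2\omega a$. Using $\langle ie^{i\psi},e^{i\psi'}\rangle = \sin(\psi'-\psi)$, we have for $|t| \leq c$ that
\[ \langle \Lambda(x+t),e^{i\phi(x+t)}\rangle = \chi_-\frac{c-t}{2c}\sin\omega(c+t) - \chi_+\frac{c+t}{2c}\sin\omega(c-t). \]
Subtracting the value at $t=a$ from the value at $t=-a$ proves the claim.

If $|x| \leq 2$, then $E \geq 2\kappa_0$ and $\rho(x+a)-\rho(x-a) > -2\kappa_0$. If $2 \leq x \leq 22$, then $E \geq 0$ and $\rho(x+a) > \rho(x-a)$. Both cases contradict \eqref{e:balance}, so every sufficiently small $\delta>0$ gives the required pair.
\end{proof}

\subsection{Closing up the curve.}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Let $f_*,g_*$ be an $\epsilon/2$-pair as in Proposition \ref{prop:periodic}. For $\eta>0$ put $r(x) = \eta(1-x^2)$ and $\xi(x) = \eta^{-1}\operatorname{artanh}x$, so that $\xi' = 1/r$. Define
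\[ f = r\cdot(f_*\circ\xi), \qquad g = r\cdot(g_*\circ\xi) \]
on $(-1,1)$, and extend by $0$ at the endpoints. We have $f' = r'\cdot(f_*\circ\xi)+f_*'\circ\xi$ with $|r'| \leq 2\eta$, and similarly for $g$. So for small $\eta$ these functions are $\epsilon$-Lipschitz, and they satisfy the inequality in the theorem.

Suppose that $\gamma(f,g)$ inscribes a square-like quadrilateral for a sequence $\eta \to 0$. By Lemma \ref{lem:shape}(1), its side is comparable to $r_1 = r(x_1)$, uniformly in $\eta$. Translate $x_1$ to $0$ and dilate by $1/r_1$. Since $|r'| \leq 2\eta$, we have
\[ r(x_1+r_1t)/r_1 \longrightarrow 1 \quad \text{and} \quad \xi(x_1+r_1t)-\xi(x_1) \longrightarrow t \]
uniformly for bounded $t$. Along a subsequence, $\xi(x_1)$ converges modulo $24$, and the rescaled graphs converge to a translate of $\Gamma(f_*) \cup \Gamma(g_*)$. We may assume that the rescaled quadrilaterals converge as well. The limit has positive side, and its diagonals are non-zero because they join disjoint graphs. So it is square-like, contrary to Proposition \ref{prop:periodic}.
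\end{proof}

\section{Actions and spectral invariants.}
\label{sec:action}

From now on we work in the plane. In this section we give a formula for the action, extend $\ell$ to certain singular curves, and introduce the curve from which the construction starts.

\subsection{The action of a square.}
We label squares counterclockwise and allow them to degenerate to a point. They then form the complex subspace $\cS \subset \bC^4$ defined by
\begin{equation}
\label{e:square}
z_2 = \tfrac{1+i}{2}z_1+\tfrac{1-i}{2}z_3, \qquad z_4 = \tfrac{1-i}{2}z_1+\tfrac{1+i}{2}z_3.
\end{equation}
Any two coordinates determine a square. Writing $z_k = m+i^kd$, one sees that the form $\Omega(Z,Z') = \sum_k(-1)^k\,\im(\ol{z_k}z_k')$ vanishes on $\cS$.

Let $\lambda = \frac12(x\,dy-y\,dx)$. On a piecewise smooth Jordan curve enclosing area $A$, the form $\lambda$ has a primitive $F$ with values in $\bR/A\bZ$. The \emph{action} of an inscribed square is
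\[ \cA(Q) = \sum_{k=1}^4(-1)^kF(z_k) \in \bR/A\bZ. \]
A cyclic relabelling can only change its sign. So the \emph{reduced action} $\|Q\| \in [0,A/2]$, defined as the distance from $\cA(Q)$ to $0$, is independent of the labelling. If the curve is smooth except at $p$, we use the same definitions for squares missing $p$, taking a primitive on the complement of $p$.

The Floer action of \cite{GLfloer} is the integral of the Hamiltonian $\frac14|z-w|^2$ along a trajectory joining the two diagonals of the square, minus the symplectic area of a capping. This Hamiltonian is a quadratic form. So Euler's identity and Stokes's theorem reduce the Floer action, up to sign, to the integral of $\lambda\oplus\lambda$ along a path in $\gamma\times\gamma$ joining the diagonals. Hence it equals $\pm\cA(Q)$ modulo $A$. By Theorem \ref{thm:properties}(4), a square of Floer action $\ell_1(\gamma)$ or $\ell_2(\gamma)$ therefore has $\|Q\| = \ell(\gamma)$.

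\subsection{Curves with one singular point.}
Let $\gamma$ be smooth except at $p$. Call a closed round disc centered at $p$ \emph{adapted} if its boundary meets $\gamma$ in exactly two points, transversely.

\begin{lem}
\label{lem:extend}
There is a universal constant $C$ with the following property. If $\gamma$ has an adapted disc of radius $r$, and $\gamma',\gamma''$ are smoothings of radius less than $r$, then $|\ell(\gamma')-\ell(\gamma'')| \leq Cr^2$.
\end{lem}

\begin{proof}
The two smoothings meet the disc in single arcs which agree near the boundary and cut off the same areas. By the isotopy uniqueness of such arcs and Moser's argument, some Hamiltonian isotopy supported in the disc carries one to the other. Sikorav's inequality \cite[Section 5.6]{HZ} says that the time $1$ map of any Hamiltonian supported in a disc of radius $r$ has Hofer norm in $\bC$ at most a universal multiple of $r^2$. Now apply Theorem \ref{thm:properties}(3).
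\end{proof}

Suppose that $\gamma$ has arbitrarily small adapted discs. Replacing its arc in such a disc by a smooth arc cutting off the same area gives a smoothing. By Lemma \ref{lem:extend}, we may define $\ell(\gamma)$ as the limit of $\ell(\gamma')$ over smoothings $\gamma'$ whose radius tends to $0$.

\subsection{The wedge.}
\label{subsec:wedge}
Let $h \geq 0$ be continuous on a compact interval, smooth in the interior, and zero at the endpoints. Say that $h$ has a \emph{cap} at an endpoint if, for some $\rho>0$, we have $h = \sqrt{\rho u}$ for $u \leq 16\rho$, where $u$ is the distance to that endpoint. The \emph{steep part} of the cap is $u<4\rho$.

\begin{lem}
\label{lem:onesquare}
Suppose that $h$ is strictly increasing and then strictly decreasing, and that $|h'| \leq 1/4$ outside the steep parts of any caps. Then the curve $y = \pm h(x)$ inscribes exactly one non-degenerate square, and its sides are parallel to the axes.
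\end{lem}

\begin{proof}
Suppose that a square of side $s>0$ has a vertex in a steep part. The curve, and hence the solid square, lies in the convex region $|y| \leq \rho+u/4$. The center of the square has $u \leq 4\rho+s/\sqrt2$. Considering the inscribed disc gives $s/2 \leq 2\rho+s/(4\sqrt2)$, so $s<7\rho$. Then all four vertices lie on the parabola $y^2 = \rho u$. This is impossible, since distinct parallel chords of a parabola have different lengths.

So all vertices lie over an interval on which $|h'| \leq 1/4$. No two chords of the graphs of $\pm h$ over this interval are perpendicular. Hence one side of the square is a chord of the upper graph, over $[x,x+l]$ and of slope $m$ say, and the opposite side is a chord of the lower graph, over $[x',x'+l]$ with $|x'-x| = |m|l$. Thus $h(x+l)-h(x) = ml$ and $h(x'+l)-h(x') = -ml$. Subtracting gives $2|m|l \leq |m|l/2$, so $m=0$. The remaining condition is $h(x) = h(x+l) = l/2$. It has exactly one solution, because the length of the interval $\{h \geq l/2\}$ decreases continuously to $0$ as $l$ increases.
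\end{proof}

Fix a small $\alpha>0$ and put $p = 5/\alpha$. Let $h$ be a concave function on $[-25,p]$, smooth in the interior and with a unique maximum, such that
\[ h(x) = \sqrt{x+25} \ \text{ for } x \leq -\alpha, \qquad h(x) = 5-\alpha x \ \text{ for } x \geq \alpha. \]
Let $\gamma_0$ be the curve $y = \pm h(x)$, and let $A$ denote its area from now on. It has a corner at $p$, and a unique non-degenerate inscribed square $Q_0$. As $\alpha \to 0$ we have $A \to \infty$ and
\[ Q_0 \longrightarrow (10+5i,\ 5i,\ -5i,\ 10-5i), \qquad \|Q_0\| \longrightarrow 50. \]

Call a Jordan curve \emph{admissible} if it agrees with $\gamma_0$ near $p$, is smooth elsewhere, and encloses area $A$. We normalize its primitive by $F(p)=0$. Isotopies of admissible curves are understood to be smooth and stationary near $p$.

We can smooth the corner of $\gamma_0$ by changing $h$ near $p$ so that it acquires a cap while still satisfying the hypotheses of Lemma \ref{lem:onesquare}. With a fixed tiny cap we can either gain or lose area in doing so, and a convex combination of two such choices preserves it. Scaling this model about $p$ gives smoothings of every admissible curve in which the new arc has length tending to $0$. Their primitives converge uniformly. Theorem \ref{thm:properties} and Lemma \ref{lem:extend} now show the following.
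\begin{itemize}
\item For admissible $\gamma$, we have $\ell(\gamma) = \|Q\|$ for some inscribed square $Q$, possibly degenerate.
\item The function $\ell$ is continuous along isotopies of admissible curves, being a uniform limit of continuous functions.
\end{itemize}

\begin{defin}
An inscribed square $Q$ missing $p$ is \emph{transverse} if $\cS \cap \prod_k T_{z_k}\gamma = 0$. The pair $(\gamma,Q)$ is \emph{pinned} if $\gamma$ is admissible, $Q$ is transverse, and up to relabelling $Q$ is the only inscribed square, degenerate or not, of reduced action $\ell(\gamma)$.
\end{defin}

\begin{lem}
\label{lem:start}
For small $\alpha$, the pair $(\gamma_0,Q_0)$ is pinned.
\end{lem}

\begin{proof}
By Lemma \ref{lem:onesquare}, the only non-degenerate square on the smoothings just described is $Q_0$. So $\ell(\gamma_0) = \|Q_0\| \neq 0$, and it remains to check transversality.

Translate and scale $Q_0$ to have vertices $x+iy$ with $x,y = \pm1$. The slope of the curve at $x+iy$ is $ym_x$, where $-1/4 \leq m_1 < 0 < m_{-1} \leq 1/4$. An element of $\cS$ assigns to this vertex the vector $\mu_1+i\mu_2+(\nu_1+i\nu_2)(x+iy)$. Tangency at all four vertices amounts to
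\[ \mu_2+\nu_2(x+m_x) = 0 \quad \text{and} \quad \mu_1 = \nu_1(1/m_x-x) \qquad \text{for } x = \pm1. \]
Each of $x+m_x$ and $1/m_x-x$ takes opposite signs at $x=\pm1$, so the only solution is zero.
\end{proof}

\subsection{Whiskers.}
We shall deform curves by pushing out very thin fingers. In the limit, the fingers become arcs. A \emph{whiskered curve} $X$ is the abstract graph formed from an admissible curve $\gamma$ and finitely many smooth arcs in $\bC$ starting on $\gamma$, each attached only at its initial point. These arcs, the \emph{whiskers}, may overlap in the plane. There is a natural map $z \colon X \to \bC$, and $F$ extends to $X$ by integrating $\lambda$ along the whiskers. A \emph{square of $X$} is a point $R \in X^4$ with $z(R) \in \cS$. Its action and reduced action are defined as before.

\begin{lem}
\label{lem:sard}
The action is constant along smooth paths of squares of $X$. The actions of all squares of $X$ form a compact set of measure zero.
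\end{lem}

\begin{proof}
The space $X^4$ is a finite union of products of four smooth arcs. On each product, with $Z = z(R)$, we have $d\cA = \frac12\Omega(Z,dZ)$. The first claim follows because $\Omega$ vanishes on $\cS$. For the second, let $P$ be a linear projection of $\bC^4$ onto $\cS$. At any square, the smooth function $\cA-\frac12\Omega(PZ,Z)$ has value $\cA$ and derivative zero. Apply Sard's theorem.
\end{proof}

An admissible curve $\gamma'$ is \emph{$\delta$-near} $X$ if there is a map $\pi \colon \gamma' \to X$ which changes the values of $z$ and $F$ by at most $\delta$.

\begin{lem}
\label{lem:track}
Let $X$ be a whiskered curve based on $\gamma$. For $\epsilon>0$, let $\gamma^\epsilon_t$, $0 \leq t \leq 1$, be an isotopy of admissible curves starting at $\gamma$. Suppose that these curves are $o(1)$-near $X$ as $\epsilon \to 0$, uniformly in $t$. Then $\ell(\gamma^\epsilon_1) \to \ell(\gamma)$. Moreover, if $R^\epsilon \subset \gamma^\epsilon_1$ is a square of reduced action $\ell(\gamma^\epsilon_1)$, then every limit point of $\pi(R^\epsilon)$ is a square of $X$ of reduced action $\ell(\gamma)$.
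\end{lem}

\begin{proof}
Fix $\delta>0$. By compactness, for small $\epsilon$ the reduced action of every square of every $\gamma^\epsilon_t$ lies in the $\delta$-neighborhood of the set of reduced actions of $X$. The continuous path $t \mapsto \ell(\gamma^\epsilon_t)$ therefore stays in this neighborhood, whose measure tends to $0$ with $\delta$ by Lemma \ref{lem:sard}. This proves the first claim, and the second follows from it.
\end{proof}

\section{Moving the spectral square.}
\label{sec:moving}

In this section we prove Proposition \ref{prop:drive}. After relabelling we take $j=1$. We first deform the curve so that it contains tracks for the third and fourth vertices, and then push out a finger along the path which the second vertex must follow.

\subsection{Moves.}
Fix a square of side $s>0$, and let $W_k$ be the open disc of radius $s/100$ about its $k$th vertex. Assume that these discs miss $p$. The word \emph{small} in Proposition \ref{prop:drive} means that $\sigma \subset W_1$ and $U_k \subset W_k$ for some such discs. Comparing the distances between vertices shows the following.
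\begin{itemize}
\item[$(*)$] If a square has vertices in three of the discs, then after relabelling its $k$th vertex lies in $W_k$ for these three values of $k$, and its remaining vertex lies in none of these three discs.
\end{itemize}

Fix convex open sets $U_k \subset W_k$ for $k = 2,3,4$, and let $U$ be their union. All pinned pairs in this section have $z_1 \in W_1$ and $z_k \in U_k$ for $k \neq 1$.

\begin{defin}
A \emph{move} replaces a pinned pair $(\gamma,Q)$ by a pinned pair $(\gamma',Q')$, where $\gamma' = \psi(\gamma)$ for a diffeomorphism $\psi$ compactly supported in $U$, and where $z'_k$ and $\psi(z_k)$ lie in the same component of $\gamma' \cap U_k$ for $k = 2,3,4$.
\end{defin}

A composite of moves is a move. By Lemma \ref{lem:track}, each of the moves constructed below can be made to change $\ell$ as little as we wish.

The simplest example is a \emph{nudge}. This is the flow $\psi_\tau$, for a short time $\tau$, of a Hamiltonian $H$ which is compactly supported in $U$ and locally constant near the vertices of $Q$. Lemma \ref{lem:track}, with $X = \gamma$, shows that any square of $\psi_\tau(\gamma)$ of reduced action $\ell(\psi_\tau(\gamma))$ is close to $Q$, up to relabelling. By transversality it equals $Q$. So $(\psi_\tau(\gamma),Q)$ is pinned. Take the Hamiltonian vector field $Y$ to satisfy $\iota_Yd\lambda = dH$. Then $\psi_\tau^*\lambda-\lambda = d\int_0^\tau(H+\lambda(Y))\circ\psi_t\,dt$. Hence, wherever $H$ is locally constant, a nudge leaves the curve in place and increases $F$ by $\tau H$.

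We need two consequences of the implicit function theorem. First, let $Q$ be transverse, and consider the nearby squares with all vertices but the $k$th on $\gamma$. Their $k$th vertices trace out, bijectively, a smooth arc $\Gamma_k$ crossing $\gamma$ transversely at $z_k$. If we replace $T_{z_k}\gamma$ by another line, then $Q$ remains transverse precisely when that line is not tangent to $\Gamma_k$.

Second, call a smooth path of squares $Q(t) \in W_1 \times U_2 \times U_3 \times U_4$, $0 \leq t \leq 1$, \emph{regular} if its first vertex traces an embedded arc of $\gamma$, its third and fourth vertices lie on $\gamma$, and
\[ \cS \cap \big(0 \times \bC \times T_{Q(t)_3}\gamma \times T_{Q(t)_4}\gamma\big) = 0 \quad \text{for all } t. \]
A regular path extends to a slightly larger interval, and the extension contains every nearby square whose first, third, and fourth vertices lie on $\gamma$. If the path starts at $Q$, then it persists under short nudges, still starting at $Q$ and with the same first vertices.

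\subsection{Fingers.}

\begin{lem}
\label{lem:finger}
Let $(\gamma,Q)$ be pinned and let $k \in \{2,3,4\}$. Let $\beta \colon [0,1] \to U_k$ be a smooth embedded arc, transverse to $\gamma$, with $\beta(0) = z_k$ and $\beta(1) \notin \gamma$.
\begin{enumerate}
\item[(a)] Suppose that $\beta$ is not tangent to $\Gamma_k$ at $z_k$. Then there is a move to a pair $(\gamma',Q)$ with $\beta \subset \gamma'$. Outside $U_k$ the move may be taken arbitrarily $C^\infty$-small.
\item[(b)] Suppose that $k=2$ and $\beta(t) = Q(t)_2$ for a regular path with $Q(0) = Q$. Then there is a move to a pair $(\gamma',Q')$ with $z_1' = Q(1)_1$ and with $Q'$ arbitrarily close to $Q(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the two parts together.

\smallskip
\noindent\emph{Step 1: the whiskered curve.}
Let $0 = t_0 < t_1 < \dots < t_m < 1$ be the times at which $\beta$ meets $\gamma$. Form $X$ by attaching $\beta|_{[t_l,1]}$ to $\gamma$ at $\beta(t_l)$, as whisker number $l$.

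The \emph{intended} squares of $X$ are the following, together with their relabellings. In (a) we take $Q$. In (b) we take the squares $Q(t)$, with second vertex on whisker $0$; they all have action $\cA(Q)$, by Lemma \ref{lem:sard}. Some neighborhood of the intended squares in $X^4$ contains no other square. In (a) this holds because both $\gamma$ and $\beta$ are transverse to $\Gamma_k$. In (b) it holds by regularity and because $\gamma$ is transverse to $\Gamma_2$.

Call a square of $X$ \emph{bad} if it has reduced action $\|Q\|$ and is not intended. The bad squares form a compact set. Each has a vertex in $X \setminus \gamma$, because $(\gamma,Q)$ is pinned.

\smallskip
\noindent\emph{Step 2: removing the bad squares.}
We do this by nudging $\gamma$. In (a) we keep $\beta$ fixed, and in (b) we let it vary with the regular path. The abstract graph $X$ does not change, and its maps $z$ and $F$ vary continuously.

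Let $R$ be bad. We claim that there is a nudge which leaves $X$ in place near the four vertices of $R$ and has one of two effects. Either it shifts $\cA(Q)$ by $\pm\tau$ and fixes the actions of the squares near $R$, or it shifts those actions by $\pm\tau$ and fixes $\cA(Q)$.

In (a), consider the two points $z_i$ with $i \neq 1,k$. If both were vertices of $z(R)$, then $(*)$ would give $z(R) = Q$ after relabelling. This is impossible, as no point of $X \setminus \gamma$ maps to a vertex of $Q$. So one such $z_i$ is not a vertex of $z(R)$. Take $H$ supported in a small disc about it and equal to $1$ near it. This has the first effect.

In (b), suppose first that, for $i=3$ or $i=4$, no vertex of $z(R)$ lies on the set traced by $Q(t)_i$. Take $H$ supported in $U_i$, equal to $1$ near this set, and zero near the vertices of $z(R)$. The path and the whiskers do not change, and we get the first effect.

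Otherwise $R$ has vertices over each of $U_2,U_3,U_4$. By $(*)$ we may write $R = (w_1,w_2,w_3,w_4)$, where $w_3 \in \gamma \cap U_3$, $w_4 \in \gamma \cap U_4$, $w_1 \in \gamma \setminus U$, and $w_2$ is the point of some whisker $l$ over $\beta(t)$, with $t>t_l$. If $l \geq 1$, take $H$ supported in a small disc about $\beta(t_l)$ and equal to $1$ near that point. This leaves $\beta$ in place and adds $\tau$ to $F$ on whisker $l$, which gives the second effect.

Suppose that $l=0$. Then $R$ and $Q(t)$ are different squares with the same second vertex, so $w_3 \neq Q(t)_3$. Since $\cA(Q(t)) = \cA(Q)$, we have
\[ \cA(R)-\cA(Q) = \sum_{i \neq 2}(-1)^i\big(F(w_i)-F(Q(t)_i)\big), \]
and likewise for squares near $R$. One of $w_3$ and $Q(t)_3$ differs from $z_3$. Take $H$ equal to $1$ near that point, and supported in a small disc which misses $z_3$ and the other point. The nudge does not move the path for parameters near $t$, and the displayed formula gives the second effect. This proves the claim.

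By Lemma \ref{lem:sard}, for almost every small $\tau$ the nudge leaves no bad square in a fixed compact neighborhood of $R$. Cover the bad squares by the interiors of finitely many such neighborhoods. Perform the corresponding nudges in succession, each for a generic time much shorter than the preceding ones. The Hamiltonians are constant on open neighborhoods of the relevant points, so each nudge retains its effect after the earlier ones. The intended squares remain uniformly isolated, and the absence of bad squares from a compact subset of $X^4$ is an open condition. So at the end no bad squares remain. We keep the notation $\gamma,\beta,X$ for the result.

\smallskip
\noindent\emph{Step 3: pushing out the fingers.}
Choose coordinates $(u,v)$ on a neighborhood of $\beta$ in $U_k$ such that $\beta(t) = (t,0)$ and $\gamma$ consists of the strands $u = t_l$. In (b), we require $Q(t)_2 = (t,0)$ along the extended path too. In (a), the arc $\Gamma_k$ is transverse to both axes. Replacing $v$ by $-v$ if necessary, we may assume that $\Gamma_k \setminus \{z_k\}$ lies in $\{uv<0\}$ near the origin.

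Fix a small $\epsilon>0$ and numbers $1+\epsilon < t_1' < \dots < t_m' < 1+2\epsilon$. Let $0 \leq \chi \leq 1$ be a bump function supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. First push the strands with $l \geq 1$ out of the way, by linear interpolation to the disjoint arcs
\[ u = t_l+(t_l'-t_l)\,\chi(v/\epsilon). \]
Then deform the strand $u=0$ within the rectangle $-\epsilon \leq u \leq 1+\epsilon$, $|v| \leq \epsilon$, which is now free of other strands.
\begin{itemize}
\item In (a), replace it by a smooth arc along which $v$ is non-decreasing. The arc reaches the origin through the third quadrant, runs along $[0,1] \times \{0\}$, and returns to the $v$-axis through the first quadrant. Thus it lies in $\{uv \geq 0\}$.
\item In (b), replace it by the arc $u = \chi(2v/\epsilon)$. This crosses the $u$-axis only at $(1,0)$, and does so transversely.
\end{itemize}
In each case linear interpolation gives an isotopy, and we take all these arcs of length bounded independently of $\epsilon$. The enclosed area changes by $O(\epsilon)$. We restore it throughout by a deformation of size $O(\epsilon)$ in a fixed disc in $U_k$ disjoint from $\beta$.

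This gives isotopies $\gamma^\epsilon_t$ of admissible curves, induced by ambient isotopies supported in $U_k$. Let $\pi$ collapse the displaced part of strand $l$ to whisker $l$ using the coordinate $u$. In the chart, $\lambda$ is the sum of an exact form and a form $O(|v|)\,du$. So the length bound shows that every $\gamma^\epsilon_t$ is $O(\epsilon)$-near $X$.

\smallskip
\noindent\emph{Step 4: the new pair is pinned.}
Let $\gamma' = \gamma^\epsilon_1$, and let $R$ be any square of $\gamma'$ of reduced action $\ell(\gamma')$. There is at least one. By Lemma \ref{lem:track} and Step 2, for small $\epsilon$ the point $\pi(R)$ is close to an intended square. So, after relabelling, the $k$th vertex of $R$ lies on the deformed strand number $0$, and the other three lie on $\gamma$.

In (a), $R$ is close to $Q$, so its $k$th vertex lies on $\Gamma_k$ as well as in $\{uv \geq 0\}$. Hence $R = Q$. This square is transverse because $\beta$ is not tangent to $\Gamma_k$. In (b), $R$ lies on the extended regular path, so its second vertex lies on the $u$-axis. Hence $R = Q(1)$. This square is transverse because the path is regular and the strand crosses the axis transversely. In both cases the new $k$th vertex is joined to the image of the old one along strand $0$, so we have made a move.
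\end{proof}

\subsection{Following a path of squares.}

\begin{lem}
\label{lem:linear}
Let $(\gamma,Q)$ be pinned, and let $\sigma \colon [0,1] \to \gamma \cap W_1$ be a smooth embedded arc starting at $z_1$. Let $c = (1,c_2,c_3,c_4) \in \cS$, and suppose that the squares
\[ Q(t) = Q+(\sigma(t)-z_1)\,c \]
have $Q(t)_k \in U_k$ for $k=2,3,4$. Then there is a move to a pair $(\gamma',Q')$ with $z_1' = \sigma(1)$ and with $Q'$ arbitrarily close to $Q(1)$.
\end{lem}

\begin{proof}
Write $\beta_k(t) = Q(t)_k$. We are free to perturb $c$, and any one of $c_2,c_3,c_4$ serves as a coordinate on the choices. For almost every choice, the following hold.
\begin{enumerate}
\item Each $c_k$ is non-zero, so that $\beta_k$ is embedded. Moreover $\beta_k$ is transverse to $\gamma$ and ends off $\gamma$.
\item $\beta_3$ is not tangent to $\Gamma_3$ at $z_3$.
\item $\re(c_3) \neq 0$.
\end{enumerate}
Indeed, transversality for $t>0$ says that $c_k$ is a regular value of the map $(w,t) \mapsto (w-z_k)/(\sigma(t)-z_1)$, where $w \in \gamma \cap U_k$. Each remaining condition excludes a subset of a curve.

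By (2), we may apply Lemma \ref{lem:finger}(a) to $\beta_3$. Next, an element of $\cS$ with first coordinate $0$ has fourth coordinate $\frac{1+i}{2}$ times its third. By \eqref{e:square} and (3),
\[ c_4 \big/ \big(\tfrac{1+i}{2}c_3\big) = 1-i/c_3 \notin \bR. \]
It follows that the only elements of $\cS$ tangent to all three of $\sigma,\beta_3,\beta_4$ at time $t$ are the real multiples of $\sigma'(t)c$. At $t=0$ the non-zero ones are not tangent to $\gamma$ at $z_2$, by (1). So $\beta_4$ is not tangent to the arc $\Gamma_4$ of the new curve, and we may apply Lemma \ref{lem:finger}(a) to $\beta_4$.

The curve now contains $\beta_4$ and an arbitrarily $C^\infty$-small perturbation of $\beta_3$. By the same computation and the implicit function theorem, there is a regular path starting at $Q$, with first vertex $\sigma(t)$, as close as we wish to $Q(t)$. Its second vertex traces an arc which still satisfies the conditions in (1). Lemma \ref{lem:finger}(b) completes the proof.
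\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drive}]
Let $\mathbf 1 = (1,1,1,1)$. Translates of squares are squares, so by compactness there is a $\delta>0$ with the following property. Each $w \in \sigma$ is the first vertex of a square $Q^w$ such that $U_k$ contains the $\delta$-disc about its $k$th vertex, for $k=2,3,4$. Divide $\sigma$ into arcs of diameter less than $\delta/2$. Moves leave $\sigma$ in place, so it is enough to traverse one of these arcs.

Suppose that the arc starts at $w$ and that the current square is $Q$. Choose $w'$ on the arc just beyond $w$, and put $c = \mathbf 1+(Q^w-Q)/(w'-w)$. Consider the path of squares in Lemma \ref{lem:linear} for the subarc from $w$ to $w'$. As $w' \to w$, it converges to the straight segment from $Q$ to $Q^w$. By convexity the lemma applies, and it brings each vertex within $\delta/2$ of the corresponding vertex of $Q^w$. A second application, with $c = \mathbf 1$, traverses the rest of the arc.
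\end{proof}

\section{Beads and the proof of Theorem \ref{thm:plane}.}
\label{sec:beads}

Each move creates fingers which later vertices must travel around, and which later fingers may push further. To obtain a Jordan curve in the limit, we confine all moves to a chain of disjoint discs strung along the wedge.

Put $K = 1000$, $b = 5/K$, and $q = 1-2\alpha/K$. On the line $y = 5-\alpha x$ take the points
\[ g_0 = b+i(5-\alpha b), \qquad g_n = p+q^n(g_0-p) \quad (n \geq -1). \]
For $n \geq 0$ let $B_n$ be the open disc with diameter $[g_{n-1},g_n]$. The \emph{beads} of index $n$ are $B_n$ and its reflection in the real axis. For small $\alpha$ all beads are disjoint, and those of positive index meet $\gamma_0$ in a diameter.

At \emph{stage} $n$ we move the four vertices past the \emph{gates}
\[ (e_1,e_2,e_3,e_4) = (g_{n+K},\ g_n,\ \ol{g_n},\ \ol{g_{n+K}}). \]
Let $D_k^-$ and $D_k^+$ be the beads just before and just after $e_k$, going towards $p$. Let $D_k^-(\nu)$ be the result of scaling $D_k^-$ by $\nu$ about $e_k$. Let $E_k(r)$ be the open disc of radius $rbq^n$ about $e_k$.

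The picture at stage $n$ is similar to the picture at stage $0$. As $\alpha \to 0$, we have $g_n \to (2n+1)b+5i$ for each fixed $n$. So the gates of stage $0$ converge to the vertices of a square of side $10$, and the adjacent beads converge to discs of radius $b$. In particular, for small $\alpha$ the sets $D_k^\pm$ and $E_k(1)$ are small in the sense of Section \ref{sec:moving}.

\begin{lem}
\label{lem:beads}
There are numbers $0<r_1<\dots<r_5 = 1$ and an integer $m$ such that the following hold for all sufficiently small $\alpha$, at every stage, and for every $j$.
\begin{enumerate}
\item Let $\nu \in \{1,0.9,\dots,0.9^{m-1}\}$. Every point of $D_j^-(\nu)$ is the $j$th vertex of a square whose $k$th vertex lies in $D_k^-(0.9\nu)$ for all $k \neq j$.
\item $D_j^-(0.9^m) \subset E_j(r_1)$.
\item Every point of $E_j(r_j)$ is the $j$th vertex of a square whose $k$th vertex lies in $D_k^+ \cap E_k(r_{j+1})$ for $k<j$, and in $D_k^- \cap E_k(r_{j+1})$ for $k>j$.
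\end{enumerate}
\end{lem}

\begin{proof}
It is enough to treat stage $0$ in the limit $\alpha = 0$, with $D_j^-(\nu)$ and $E_j(r_j)$ replaced by their closures. Indeed, there are finitely many conditions, and by compactness each persists under small perturbations of the discs. In the limit the gates form a square. Since $\cS$ is linear, we may translate each gate to $0$ and rescale so that $D_k^\pm$ is the unit disc about $\pm1$.

For (1) we may take $j=1$. Write the point as $\nu(w-1)$ with $|w| \leq 1$, and use the square
\[ \nu\big(w-1,\ \tfrac{1+i}{2}w-1,\ -1,\ \tfrac{1-i}{2}w-1\big). \]
Its last three vertices lie within $(2^{-1/2}+0.1)\nu < 0.9\nu$ of $-0.9\nu$.

For (3), consider for $j=1,2,3,4$ respectively the vectors
\[ (0,-1,-2,-1), \quad (1,0,-2,-1), \quad (1,2,0,-1), \quad (1,2,1,0). \]
Each has alternating sum zero, and so is the real part of a square $Z$. After an imaginary translation we have $Z_j = 0$. Given $r_{j+1}$, the other vertices of $tZ$ lie in the required open sets for some small $t>0$. The same then holds for $tZ+w\mathbf 1$ whenever $|w| \leq r_j$, provided that $r_j$ is small. This determines $r_4,\dots,r_1$ in turn. Finally, (2) holds once $2 \cdot 0.9^m < r_1$.
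\end{proof}

Say that $z_k$ is \emph{tethered in} a set $V \subset D_k^-$ if the arc of the curve running from $z_k$ towards $p$ stays in $V$ until it reaches $e_k$. A move with $U_k = V$ preserves this property, because it fixes the curve near $e_k$ and keeps the vertex in the corresponding component of the curve in $V$.

Say that a pinned pair is \emph{ready for stage} $n$ if its curve is the image of $\gamma_0$ under a diffeomorphism compactly supported in finitely many beads, and each $z_k$ is tethered in $D_k^-$. As $\alpha \to 0$, the vertices of $Q_0$ approach the centers of the beads $D_k^-$ of stage $0$. We now fix $\alpha$ so small that Lemmas \ref{lem:start} and \ref{lem:beads} hold, $(\gamma_0,Q_0)$ is ready for stage $0$, $49 < \ell(\gamma_0) < 51$, and $A>200$.

\begin{prop}
\label{prop:stage}
A pair which is ready for stage $n$ can be made ready for stage $n+1$ by finitely many moves. These are supported in beads of index at least $n$, and change $\ell$ as little as we wish.
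\end{prop}

\begin{proof}
We first bring the vertices close to their gates. Suppose that each $z_k$ is tethered in $D_k^-(\nu)$, as is the case initially with $\nu=1$. For $j = 1,2,3,4$ in turn, apply Proposition \ref{prop:drive} with
\[ U_k = D_k^-(0.9\nu) \ \text{ for } k<j, \qquad U_k = D_k^-(\nu) \ \text{ for } k>j. \]
Take $\sigma$ to run from $z_j$ to a point just short of $e_j$. The hypothesis of the proposition is supplied by Lemma \ref{lem:beads}(1). Near $e_j$ the curve is still a diameter of the bead, so the new $z_j$ is tethered in $D_j^-(0.9\nu)$. The later moves of the round preserve this. Thus one round replaces $\nu$ by $0.9\nu$. After $m$ rounds, each $z_k$ is tethered in $D_k^- \cap E_k(r_1)$, by Lemma \ref{lem:beads}(2).

Now we pass through the gates. For $j = 1,2,3,4$ in turn, apply Proposition \ref{prop:drive} with the sets $U_k$ of Lemma \ref{lem:beads}(3). When its turn comes, $z_j$ is tethered in $D_j^- \cap E_j(r_j)$. So we may take $\sigma \subset E_j(r_j)$ to run from $z_j$ to a point of $D_j^+$ just beyond $e_j$. Each vertex which has already crossed lies in its set $U_k$, because the radii $r_j$ increase. At the end, $z_k \in D_k^+$ for every $k$. The curve meets $D_k^+$ in a single arc, which ends at the next gate, so the pair is ready for stage $n+1$.
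\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Starting from $(\gamma_0,Q_0)$, Proposition \ref{prop:stage} gives pairs $(\gamma_n,Q_n)$ ready for stage $n$. For $n \geq 1$, let $N_n$ be the closed disc about $p$ with $g_{n-1}$ on its boundary. Its boundary misses every bead, so it is adapted to all the curves $\gamma_i$. Its interior contains $Q_n$ and the supports of all subsequent moves.

The squares of $\gamma_n$ with no vertex in the interior of $N_n$ form a compact set, in which we include the degenerate ones. Since $(\gamma_n,Q_n)$ is pinned, their reduced actions differ from $\ell(\gamma_n)$ by at least some $\delta_n>0$. We choose the successive changes in $\ell$ so small that $\ell(\gamma_n)$ converges to a number $L$ satisfying
\begin{equation}
\label{e:gap}
48<L<52 \quad \text{and} \quad |L-\ell(\gamma_n)|<\delta_n \ \text{ for all } n \geq 1.
\end{equation}

Every move preserves every bead, each bead is affected by only finitely many moves, and the beads shrink to $p$. So the composites of the moves converge to a homeomorphism of $\bC$ which fixes $p$ and is a diffeomorphism elsewhere. Let $\gamma$ be the image of $\gamma_0$. It is a Jordan curve, smooth except at $p$. It agrees with $\gamma_n$ outside $N_n$ and near $\partial N_n$. Hence it encloses area $A$, and the discs $N_n$ are adapted to it.

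A sufficiently small smoothing of $\gamma$ is also a smoothing of $\gamma_n$ within $N_n$. Lemma \ref{lem:extend} therefore gives $\ell(\gamma) = \lim\ell(\gamma_n) = L$, which proves (1).

The curve $\gamma$ lies in an acute cone with apex $p$, so $p$ is not a vertex of any non-degenerate inscribed square. Thus every square of $\gamma$ other than $(p,p,p,p)$ lies outside some $N_n$. It is then a square of $\gamma_n$ with the same action, and by \eqref{e:gap} its reduced action is not $L$. This proves the last assertion of the theorem.

Finally, let $R_n \subset \gamma_n'$ be as in (2), so that $\|R_n\| = \ell(\gamma_n') \to L$. Any limit point $R$ of this sequence is a square of $\gamma$. If $R$ were not $(p,p,p,p)$, its vertices would lie in the interior of a compact arc of $\gamma \setminus \{p\}$, and this arc lies in $\gamma_n'$ for all large $n$. We would then have $\|R\| = L$, which we have just excluded. So $R_n$ converges to $p$.
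\end{proof}

\end{document}
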